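\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\title[The Hardy-Sobolev parabolic equation at all energies]{Global dynamics without energy restriction for the critical Hardy-Sobolev parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the energy-critical heat equation with the singular coefficient $|x|^{-\gamma}$, $0<\gamma<2$, in $\dot H^1(\R^d)$, $d\ge3$. Chikami, Ikeda and Taniguchi described the solutions whose energy does not exceed that of the ground state. We treat arbitrary initial data. Either the energy tends to $-\infty$ in finite time, or the solution is bounded in $\dot H^1$ and resolves into rescaled stationary solutions. In particular, grow-up at infinite time never occurs. For nonnegative data we obtain a trichotomy in every dimension and without symmetry: the solution decays to zero, approaches a single rescaled ground state in infinite time, or blows up in finite time with energy tending to $-\infty$. Each ray of nonnegative data contains exactly one datum of the second kind.
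\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and setting}
This paper is concerned with the Cauchy problem
\begin{equation}\label{HS}
\begin{cases}
\partial_tu-\Delta u=f(u):=|x|^{-\gamma}|u|^{p-1}u,&(t,x)\in(0,T)\times\R^d,\\
u(0)=u_0\in\dot H^1(\R^d),
\end{cases}
\end{equation}
for a complex-valued function $u$. Throughout,
\[
d\ge3,\quad 0<\gamma<2,\quad p+1=2^*(\gamma):=\frac{2(d-\gamma)}{d-2},\quad a:=\frac{d-2}2,\quad q_c:=\frac{2d}{d-2}.
\]
We write $\|\cdot\|$ for the norm of $L^2(\R^d)$. The energy and the Nehari functional are
\[
E(\phi):=\frac12\|\nabla\phi\|^2-\frac1{p+1}\int\frac{|\phi|^{p+1}}{|x|^\gamma}\,dx,\qquad
J(\phi):=\|\nabla\phi\|^2-\int\frac{|\phi|^{p+1}}{|x|^\gamma}\,dx.
\]
Both are invariant under the scaling $\phi_\lambda(x):=\lambda^{-a}\phi(x/\lambda)$. A \emph{stationary solution} is a solution $Q\in\dot H^1$ of $-\Delta Q=f(Q)$. The ground state is
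\[
W(x):=\big((d-\gamma)(d-2)\big)^{\frac{d-2}{2(2-\gamma)}}\big(1+|x|^{2-\gamma}\big)^{-\frac{d-2}{2-\gamma}},
\]
and $l_{HS}:=E(W)$. The maximal existence time is denoted by $T_m$. A solution is called \emph{dissipative} if $T_m=\infty$ and $\|\nabla u(t)\|\to0$. It \emph{grows up} if $T_m=\infty$ and $\|\nabla u(t)\|$ is unbounded.

Chikami, Ikeda and Taniguchi \cite[Theorem 1.1]{CIT} proved the following under the assumption $E(u_0)\le l_{HS}$. If $J(u_0)>0$, the solution is dissipative. If $J(u_0)<0$, it either blows up in finite time or grows up, and grow-up is excluded when $u_0\in L^2$. Decay rates of dissipative solutions were then obtained by Ikeda, Niche and Planas \cite{INP}, and a potential well theory in self-similar variables was developed by Fang and Tan \cite{FT}. We know of no description of general solutions of \eqref{HS} above the ground state energy.

More is known for $\gamma=0$. Ishiwata \cite{Ish} obtained bounds and a profile decomposition for global solutions. Aryan \cite{Ary1,Ary2} proved soliton resolution for solutions that are assumed to be bounded in $\dot H^1$. Without symmetry or a sign condition, his profiles may depend on the sequence of times, as in the theorem of Jendrej, Lawrie and Schlag \cite{JLS} on the harmonic map heat flow. The possible configurations of bubbles were studied near the ground state in \cite{CMR}, for radial solutions in \cite{KM1,Kim,JK}, and for non-radial multi-bubbles in high dimensions in \cite{KM2}. Type II blow-up of nonnegative solutions was excluded by Matano and Merle \cite{MM} in the radial case and by Wang and Wei \cite{WW} for $d\ge7$. Divergence of the energy at a finite blow-up time for $d\ge6$ is treated in the recent preprint \cite{EC}. The study of threshold solutions on rays of positive data goes back to \cite{NST,GV}.

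Our aim is to describe the solutions of \eqref{HS} for all $d\ge3$ and $0<\gamma<2$, with no assumption on the energy, symmetry or decay of the data, and with no assumed bound on the solution.

\subsection{Statement of the results}
The energy is nonincreasing in time, so we may define
\[
E_*:=\lim_{t\to T_m}E(u(t))\in[-\infty,\infty),\qquad
\tau(t):=\begin{cases}t&\text{if }T_m=\infty,\\ T_m-t&\text{if }T_m<\infty.\end{cases}
\]

\begin{thm}\label{thm:1}
Let $u$ be the solution of \eqref{HS} with an arbitrary datum $u_0\in\dot H^1(\R^d)$.
\begin{itemize}
\item[(i)] If $E_*=-\infty$, then $T_m<\infty$.
\item[(ii)] If $E_*>-\infty$, then $\sup_{0\le t<T_m}\|\nabla u(t)\|<\infty$. Moreover, there is $u^*\in\dot H^1$, with $u^*=0$ if $T_m=\infty$, that has the following property. Every sequence $t_n\to T_m$ has a subsequence for which there are an integer $N\ge0$, nonzero stationary solutions $Q^1,\dots,Q^N$ and scales $\lambda_n^j>0$ such that
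\begin{equation}\label{res}
\Big\|u(t_n)-u^*-\sum_{j=1}^NQ^j_{\lambda^j_n}\Big\|_{\dot H^1}+\sum_{j=1}^N\frac{\lambda_n^j}{\lambda_n^{j+1}}\to0,
\qquad\lambda_n^{N+1}:=\sqrt{\tau(t_n)}.
\end{equation}
We have $E_*=E(u^*)+\sum_jE(Q^j)$, and $N\ge1$ if $T_m<\infty$.
\item[(iii)] If $E_*>-\infty$ and $d\ge7$, then $T_m=\infty$, and when $N\ge1$ one can take $\lambda_n^N=1$ in \eqref{res}.
\end{itemize}
\end{thm}

In particular, no solution grows up. The theorem of \cite{CIT} therefore takes the following sharp form, in which (ii) is new (compare \cite{IT} for $\gamma=0$).

\begin{cor}\label{cor}
Let $u_0\in\dot H^1(\R^d)$ and $E(u_0)\le l_{HS}$.
\begin{itemize}
\item[(i)] If $J(u_0)>0$, the solution is dissipative.
\item[(ii)] If $J(u_0)<0$, then $T_m<\infty$.
\end{itemize}
\end{cor}

Theorem \ref{thm:1} allows several bubbles, and for $d\le6$ it allows bubbling in finite time. Our second theorem shows that neither happens for nonnegative data.

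\begin{thm}\label{thm:2}
Let $u_0\in\dot H^1(\R^d)$ and $u_0\ge0$. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] The solution is dissipative.
\item[(b)] $T_m=\infty$ and $\|u(t)-W_{\lambda(t)}\|_{\dot H^1}\to0$ as $t\to\infty$, for a positive $C^1$ function $\lambda(t)=o(\sqrt t)$. If $d\ge7$, then $\lambda$ can be taken constant.
\item[(c)] $T_m<\infty$ and $E(u(t))\to-\infty$ as $t\to T_m$.
\end{itemize}
Furthermore, for every nonzero $\varphi\ge0$ in $\dot H^1(\R^d)$ there is $\mu^*\in(0,\infty)$ such that the solution with datum $\mu\varphi$ satisfies {\rm(a)} for $0<\mu<\mu^*$, {\rm(b)} for $\mu=\mu^*$, and {\rm(c)} for $\mu>\mu^*$.
\end{thm}

\begin{rem}
By Theorem \ref{thm:1}, a global solution has $E_*\ge0$. Proposition \ref{prop:apriori} below then bounds $\sup_{t\ge0}\|\nabla u(t)\|$ by a constant that depends only on $d$, $\gamma$ and $\|\nabla u_0\|$.
\end{rem}

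\begin{rem}
Two questions remain open for sign-changing or complex data. We do not show that $N$ and the profiles $Q^j$ are independent of the sequence $t_n$ up to symmetries. We also do not decide whether $T_m<\infty$ and $E_*>-\infty$ can hold together when $d\le6$. Our proofs use $\gamma>0$ in an essential way.
\end{rem}

\subsection{Outline of the proof and contributions}
\mbox{}\medskip

\noindent{\bf A priori estimate and resolution}. Since $\gamma>0$, the equation is subcritical away from the origin. Consequently, the growth of $\int\min(|x|^2,\tau)|\partial_tu|^2dx$ is controlled by the dissipation of energy as soon as $u$ is bounded in a norm slightly weaker than that of $\dot H^1$. We obtain this weaker bound by averaging $u(\cdot,x)$ over time intervals whose length depends on $x$. The result is a critical counterpart of the subcritical a priori estimates in \cite{CL,Qui}. The decomposition then follows by the method of Struwe \cite{Str}. For $\gamma=0$ and $d\ge5$, a different estimate for $\partial_tu$, also derived from the linearized equation, is used in \cite{Ary2}.

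\medskip
\noindent{\bf The largest scale}. For $d\ge7$ we show that a truncated second moment of the energy density is almost conserved. This quantity is related to the weighted energy of Giga and Kohn \cite{GK}. No nondegeneracy of the profiles is needed.

\medskip
\noindent{\bf The smallest scale}. For nonnegative solutions we construct a functional that keeps the innermost bubble from shrinking. Near the bubble it is a corrected modulation parameter, as in \cite{CMR,KM1}. Farther out it is a weighted integral of a function that behaves like a negative power of $u$, a device familiar from Moser's work on supersolutions \cite{Mos}. This function is adapted to the ground states of all scales at once. As a result, only a lower bound on $u$ is needed outside the bubble, and one functional serves in every dimension.

\section{Preliminaries}

We identify $\mathbb C$ with $\R^2$, so products of two complex quantities are real inner products. The pairing of $\dot H^{-1}$ with $\dot H^1$ is $\langle\cdot,\cdot\rangle$. We write $X\approx Y$ if $cY\le X\le CY$ with positive constants $c,C$.

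\subsection{Cylindrical variables and stationary solutions}
Let $\cC:=\R\times\mathbb S^{d-1}$, $r=|x|=e^s$ and $\hat\phi(s,\vartheta):=e^{as}\phi(e^s\vartheta)$. Then
\[
\|\nabla\phi\|^2=\int_\cC\big(|\nabla\hat\phi|^2+a^2|\hat\phi|^2\big),\qquad\int_{\R^d}\frac{|\phi|^{p+1}}{|x|^\gamma}\,dx=\int_\cC|\hat\phi|^{p+1}.
\]
Thus $\dot H^1(\R^d)$ is identified with $H^1(\cC)$, scalings become translations in $s$, and Hardy's inequality reads $a\|\phi/|x|\|\le\|\nabla\phi\|$. Since $p+1<q_c$, the embedding $H^1(\cC)\subset L^{p+1}(\cC)$ is locally compact. The map $f:\dot H^1\to\dot H^{-1}$ is bounded on bounded sets and sequentially weakly continuous. For $v:=\hat u$, the equation becomes
\begin{equation}\label{cyl}
e^{2s}\partial_tv=\Delta v-a^2v+|v|^{p-1}v,\qquad\text{and}\qquad\|\partial_tu\|^2=\int_\cC e^{2s}|\partial_tv|^2.
\end{equation}
The function $U:=\hat W$ depends only on $s$. It is even, decreases for $s>0$, and satisfies $U\approx e^{-a|s|}$ and $(U')^2=a^2U^2-\frac2{p+1}U^{p+1}$. We set $Z:=-U'$.

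\begin{lem}\label{lem:stat}
\begin{itemize}
\item[(i)] {\rm(\cite{Lie}; see \cite[Subsection 2.1]{CIT})} Every nonzero stationary solution satisfies $J(Q)=0$ and $E(Q)=\frac{p-1}{2(p+1)}\|\nabla Q\|^2\ge l_{HS}$.
\item[(ii)] {\rm(\cite{CC})} Every nonzero nonnegative stationary solution equals $W_\lambda$ for some $\lambda>0$.
\item[(iii)] {\rm(\cite{Rob})} Every real solution $g\in H^1(\cC)$ of $-\Delta g+a^2g=pU^{p-1}g$ is a multiple of $Z$.
\end{itemize}
\end{lem}

\subsection{Local well-posedness and energy identity}
We use the following results from \cite[Subsections 2.3--2.5]{CIT}.

\begin{prop}\label{prop:lwp}
For $u_0\in\dot H^1$, the problem \eqref{HS} has a unique maximal mild solution $u\in C([0,T_m);\dot H^1)$, which is classical for $t>0$, $x\ne0$.
\begin{itemize}
\item[(i)] $T_m$ is lower semicontinuous on $\dot H^1$, and $u(t)$ depends continuously on $u_0$. Data that are small in $\dot H^1$ give dissipative solutions.
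\item[(ii)] There is $q>q_c$ such that $t^{\frac d2(\frac1{q_c}-\frac1q)}\|u(t)\|_{L^q}$ is bounded on $(0,T)$ for each $T<T_m$, and is unbounded on $(0,T_m)$ if $T_m<\infty$.
\item[(iii)] $E(u(t_1))-E(u(t_2))=\int_{t_1}^{t_2}\|\partial_tu\|^2dt$ for $0<t_1<t_2<T_m$.
\item[(iv)] If $E(u_0)\le l_{HS}$ and $J(u_0)>0$ (resp. $J(u_0)<0$), then for $0<t<T_m$ we have $E(u(t))<l_{HS}$ and $J(u(t))\ge0$ (resp. $J(u(t))<0$).
\end{itemize}
\end{prop}

By monotone convergence, (iii) also holds for $t_1=0$. We put
\[
D(t):=\|\partial_tu(t)\|,\qquad\cD(t):=\int_0^tD^2\,dt'=E(u_0)-E(u(t)).
\]
Although $u(t)$ need not lie in $L^2$, its increments do:
\begin{equation}\label{incr}
\|u(t_2)-u(t_1)\|^2\le(t_2-t_1)\int_{t_1}^{t_2}D^2\,dt,\qquad0\le t_1<t_2<T_m.
\end{equation}
The next three lemmas are routine and are proved in Appendix \ref{app}.

\begin{lem}\label{lem:ut}
The function $z:=\partial_tu$ belongs to $L^2_{\rm loc}((0,T_m);H^1)$, and $\partial_tz\in L^2_{\rm loc}((0,T_m);H^{-1})$. In particular, $z\in C((0,T_m);L^2)$. Moreover,
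\[
|\partial_tz-\Delta z|\le p|x|^{-\gamma}|u|^{p-1}|z|.
\]
\end{lem}

\begin{lem}\label{lem:comp}
If $u_0\ge0$, then $u(t)\ge e^{(t-t')\Delta}u(t')\ge0$ for $0\le t'<t<T_m$. For $0<\theta<1$, the solution $\tilde u$ with datum $\theta u_0$ exists on $[0,T_m)$ and satisfies $\tilde u\le\theta u$.
\end{lem}

\begin{lem}\label{lem:int}
Suppose that $\|\nabla u\|\le A$ on $[0,t]$. For $0<r=|x|\le\sqrt t$ we have
\[
\big(|u|+r|\nabla u|+r^2|\nabla^2u|+r^2|\partial_tu|\big)(t,x)\le C_A\sup_{\mathcal P}|u|\le C_A'r^{-a},
\]
where $\mathcal P:=[t-r^2/2,t]\times\{r/2\le|x'|\le2r\}$.
\end{lem}

\subsection{A variational inequality}
Let $e(\phi)$ be the integrand of $E(\phi)$, and set
\[
m(\phi):=|\nabla\phi|^2+|x|^{-\gamma}|\phi|^{p+1},\qquad M(\phi):=\int m(\phi)\,dx,\qquad\nu:=\frac{p+3}2.
\]
Since $2<\nu<p+1$, we have $f(\phi)\phi-|\nabla\phi|^2+\nu e(\phi)\ge2c_0m(\phi)$ for some $c_0>0$. Young's inequality then gives the pointwise bound
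\begin{equation}\label{ptw}
f(\phi)(\phi-h)-\nabla\phi\cdot\nabla(\phi-h)\ge c_0m(\phi)-C_0m(h)-\nu e(\phi)
\end{equation}
for all $\phi,h\in\dot H^1$. In particular,
\begin{equation}\label{neh}
\langle\partial_tu,u-u_0\rangle\ge c_0M(u)-C_0M(u_0)-\nu E(u_0)+\nu\cD(t).
\end{equation}

\section{Proof of Theorem \ref{thm:1}}

\subsection{Proof of the blow-up part (i)}
We apply Levine's concavity method \cite{Lev} to $u-u_0$. Suppose that $T_m=\infty$ and $\cD(t)\to\infty$, and let $F(t):=\int_0^t\|u-u_0\|^2dt'$. By \eqref{neh} and $2\nu>\nu+2$, we have $F''\ge(\nu+2)\cD$ for large $t$. In particular, $F'>0$ for large $t$. On the other hand,
\[
F'(t)=2\int_0^t\langle\partial_tu,u-u_0\rangle\,dt'\le2\sqrt{F(t)\cD(t)}.
\]
Hence $FF''\ge(1+\eps)(F')^2$ for large $t$, where $\eps=(\nu-2)/4$. Then $F^{-\eps}$ is positive, concave and strictly decreasing on a half-line, which is impossible. \qed

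\subsection{An a priori estimate}
\begin{prop}\label{prop:apriori}
For each $A>0$ there is $C_A=C(d,\gamma,A)$ with the following property. If $0<t<T_m$ and $\|\nabla u_0\|+\cD(t)\le A$, then $\|\nabla u(t)\|\le C_A$.
\end{prop}

For $\tau>0$ let $\rho_\tau:=(|x|^{-2}+\tau^{-1})^{-1/2}$. Then $\rho_\tau\le\min(|x|,\sqrt\tau)$, $|\nabla\rho_\tau|\le1$, $|\partial_\tau\rho_\tau^2|\le1$, and
\begin{equation}\label{hardy}
\|\phi/\rho_\tau\|\le a^{-1}\|\nabla\phi\|+\tau^{-1/2}\|\phi\|.
\end{equation}
The key inequality is
\begin{equation}\label{form}
2p\int\rho^{2-\gamma}|u(t)|^{p-1}|z|^2dx\le\|\rho\nabla z\|^2+C\|z\|^2\qquad\text{for all }z\in H^1.
\end{equation}
Suppose that it holds on a time interval, with $\rho=\rho_t$ or with $\rho=\rho_{T_m-t}$. Since $\rho^2|x|^{-\gamma}\le\rho^{2-\gamma}$, Lemma \ref{lem:ut} gives, for $z=\partial_tu$,
\begin{equation}\label{mono}
\frac d{dt}\|\rho\,\partial_tu\|^2\le(1+C)D^2-\|\rho\nabla z\|^2+4\|\rho\nabla z\|D\le(5+C)D^2.
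\end{equation}

\begin{lem}\label{lem:form}
Under the assumption of Proposition \ref{prop:apriori}, the inequality \eqref{form} holds with $\rho=\rho_t$ and $C=C_A$.
\end{lem}

We first deduce the proposition from this lemma.

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Since $\cD$ is nondecreasing, \eqref{mono} holds on $(0,t)$. As $D^2$ is integrable near $0$,
\[
\liminf_{t'\to0}\|\rho_{t'}\partial_tu(t')\|^2\le\liminf_{t'\to0}t'D(t')^2=0.
\]
Hence $\|\rho_t\partial_tu(t)\|\le C_A$. By \eqref{neh}, \eqref{hardy} and \eqref{incr},
\[
c_0\|\nabla u(t)\|^2\le C_A+C_A\|(u(t)-u_0)/\rho_t\|\le C_A(1+\|\nabla u(t)\|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:form}]
We fix $t$. It suffices to prove \eqref{form}, uniformly in $\eps>0$, for
\[
\rho:=\big((|x|^2+\eps^2)^{-1}+t^{-1}\big)^{-1/2},
\]
and then let $\eps\to0$. This function is smooth and bounded away from zero. It satisfies $\rho_t\le\rho\le\sqrt t$, $|\nabla\rho|\le1$ and $|\nabla^2\rho|\le C/\rho$.

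\smallskip
\noindent{\bf Step 1: Averages in time}. Fix $\psi=\psi_0^2$ with $\psi_0\in C_c^\infty((0,1))$ and $\int\psi=1$. For $0<\theta\le1$ define
\[
\omega(t',x):=\frac1{\theta\rho^2}\psi\Big(\frac{t-t'}{\theta\rho^2}\Big),\quad
u^\theta:=\int_0^t\omega u\,dt',\quad M_\theta:=\iint\omega\,m(u)\,dt'dx.
\]
For fixed $\eps$ and $\theta$, the weight $\omega$ and its derivatives are bounded, and $\omega$ vanishes near $t'=0$. Thus $M_\theta<\infty$, and Lemma \ref{lem:ut} justifies the integrations by parts below. For each $x$ we have $\int\omega\,dt'=1$, $\int\nabla\omega\,dt'=0$, and
\begin{equation}\label{omega}
\int\omega^2dt'\le\frac C{\theta\rho^2},\quad\int|\nabla\omega|\,dt'\le\frac C\rho,\quad\int\Big(\frac{|\nabla\omega|^2}\omega+|\Delta\omega|\Big)dt'\le\frac C{\rho^2}.
\end{equation}
Let $\delta(x):=(\int_0^t|\partial_tu(t',x)|^2dt')^{1/2}$, so that $\|\delta\|^2\le A$. For almost every $x$, the oscillation of $u(\cdot,x)$ on $[t-\theta\rho^2,t]$ is at most $\sqrt\theta\rho\delta$. Therefore
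\begin{equation}\label{osc}
|u-u^\theta|\le\sqrt\theta\rho\delta\ \text{ on this interval},\qquad|u^{\theta'}-u^\theta|\le\sqrt\theta\rho\delta\ \text{ for }\theta'\le\theta.
\end{equation}
We have $\nabla u^\theta=\int\omega\nabla u\,dt'+\int(u-u^\theta)\nabla\omega\,dt'$. Hence Jensen's inequality, \eqref{omega} and \eqref{osc} give
\begin{equation}\label{jensen}
M(u^\theta)\le2M_\theta+C_A.
\end{equation}

Next let $\Omega(t',x):=\int_0^{t'}\omega$. Then $0\le\Omega\le1$, $\Omega(t,\cdot)=1$ and $|\nabla\Omega|^2\le C\theta\omega$. Testing the equation with $\Omega\,\partial_tu$, we obtain
\[
\frac d{dt'}\int\Omega\,e(u)=\int\omega\,e(u)-\int\Omega|\partial_tu|^2-\int\partial_tu\,\nabla u\cdot\nabla\Omega.
\]
Integration over $(0,t)$ yields
\begin{equation}\label{aven}
\iint\omega\,e(u)\le E(u_0)+C_AM_\theta^{1/2}.
\end{equation}

\smallskip
\noindent{\bf Step 2: A recursive inequality}. Let $h\in\dot H^1$ with $h-u_0\in L^2$, and put $k:=u^\theta-h\in H^1$. We claim that
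\begin{equation}\label{rec}
M(u^\theta)\le C_A\big(1+M(h)+\theta^{-1/2}\|k/\rho\|\big).
\end{equation}
Test the equation with $\omega(u-h)$ and use \eqref{ptw}. This gives
\[
c_0M_\theta\le C_0M(h)+\nu\iint\omega\,e(u)+\iint\big(\omega\,\partial_tu+\nabla\omega\cdot\nabla u\big)(u-h).
\]
We split $u-h=(u-u^\theta)+k$. By \eqref{omega} and \eqref{osc},
\[
\Big|\iint\omega\,\partial_tu\,(u-h)\Big|\le C_A\big(1+\theta^{-1/2}\|k/\rho\|\big),\qquad
\Big|\iint\nabla\omega\cdot\nabla u\,(u-u^\theta)\Big|\le C_AM_\theta^{1/2}.
\]
In the remaining term we may replace $\nabla u$ by $\nabla(u-u^\theta)$, because $\int\nabla\omega\,dt'=0$. Integrating by parts in $x$, we get
\[
\Big|\iint\nabla\omega\cdot\nabla u\;k\Big|=\Big|\iint(u-u^\theta)(k\Delta\omega+\nabla\omega\cdot\nabla k)\Big|\le C_A\big(\|k/\rho\|+\|\nabla k\|\big).
\]
Finally, $\|\nabla k\|\le M(u^\theta)^{1/2}+M(h)^{1/2}$. These estimates, together with \eqref{jensen} and \eqref{aven}, prove \eqref{rec}.

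First take $\theta=1$ and $h=u_0$. Then $|k|\le\sqrt t\,\delta$, so \eqref{hardy} gives $\|k/\rho\|\le C_A(1+M(u^1)^{1/2})$. Hence $M(u^1)\le C_A$. Now let $\Lambda>1$ and $\theta_n:=\Lambda^{-2n}$, and take $\theta=\theta_n$, $h=u^{\theta_{n-1}}$. For $k_n:=u^{\theta_n}-u^{\theta_{n-1}}$, we obtain from \eqref{osc} and \eqref{rec} that
\[
\|k_n/\rho\|\le\sqrt A\,\Lambda^{1-n},\qquad M(u^{\theta_n})\le C_A\big(M(u^{\theta_{n-1}})+\Lambda\big).
\]
By induction, $\|k_n\|_{L^{q_c}}\le\Lambda^{1/2}C_1^n$, where $C_1$ depends on $A$ but not on $\Lambda$.

\smallskip
\noindent{\bf Step 3: Interpolation}. For $0\le\alpha<1$ with $\alpha(p-1)<\gamma$, put
\[
\frac1{q_\alpha}:=\frac\alpha2+\frac{1-\alpha}{q_c},\qquad\beta:=2-\gamma+\alpha(p-1)<2.
\]
Then $\frac{p-1}{q_\alpha}+\frac\beta{q_c}+\frac{2-\beta}2=1$. By the inequalities of H\"older and Sobolev,
\begin{equation}\label{holder}
\int\rho^{2-\gamma}|g|^{p-1}|z|^2dx\le C\|\rho^{-\alpha}g\|_{L^{q_\alpha}}^{p-1}\big(\|\rho\nabla z\|+\|z\|\big)^\beta\|z\|^{2-\beta}.
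\end{equation}
Fix such an $\alpha>0$, and choose $\Lambda$ with $\Lambda^\alpha\ge2C_1^{1-\alpha}$. Then
\[
\sum_{n\ge1}\|\rho^{-\alpha}k_n\|_{L^{q_\alpha}}\le\sum_{n\ge1}\|k_n/\rho\|^\alpha\|k_n\|_{L^{q_c}}^{1-\alpha}\le C_A.
\]
By \eqref{osc}, $u(t)=u^1+\sum_nk_n$ almost everywhere. We apply \eqref{holder} to $u^1$ with $\alpha=0$, and to $\sum_nk_n$ with the chosen $\alpha$. Since $\beta<2$, Young's inequality gives \eqref{form}.
\end{proof}

\subsection{Proof of the resolution part (ii)}
Let $E_*>-\infty$. Then $D^2\in L^1(0,T_m)$. By Proposition \ref{prop:apriori}, $u$ is bounded in $\dot H^1$, and so $\partial_tu$ is bounded in $\dot H^{-1}$. By \eqref{holder} with $\alpha=0$, the inequality \eqref{form} holds with $\rho=\rho_{\tau(t)}$ and a constant independent of $t$. Since $\liminf_{t\to T_m}\tau D^2=0$, it follows from \eqref{mono} that
\begin{equation}\label{PS}
\lim_{t\to T_m}\|\rho_{\tau(t)}\partial_tu(t)\|=0.
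\end{equation}

If $T_m<\infty$, then $u(t)-u_0$ converges in $L^2$ by \eqref{incr}. Thus $u(t)$ has a weak limit $u^*$ in $\dot H^1$. If $T_m=\infty$, we set $u^*:=0$. Let $g(t):=u(t)-u^*$. For each $\eps>0$ there is $h\in\dot H^1$ with
\begin{equation}\label{tail}
\|\nabla h\|\le\eps,\qquad\|g(t)-h\|=o\big(\sqrt{\tau(t)}\big)\quad\text{as }t\to T_m.
\end{equation}
Indeed, by \eqref{incr} we can take $h=0$ if $T_m<\infty$, and any small $h\in u_0+C_c^\infty$ if $T_m=\infty$. From \eqref{PS}, \eqref{tail} and \eqref{hardy} we get $\langle\partial_tu,g-h\rangle\to0$. Since $\eps$ is arbitrary, $\langle\partial_tu,g\rangle\to0$. If $T_m=\infty$, this pairing equals $-J(g)$. If $T_m<\infty$, it equals $-J(g)+o(1)$, by the weak convergence $u(t)\rightharpoonup u^*$ and the Brezis--Lieb lemma \cite{BL}. Hence
\begin{equation}\label{J0}
\lim_{t\to T_m}J(g(t))=0.
\end{equation}

Now let $t_n\to T_m$, and suppose that $g(t_n)_{1/\lambda_n}\rightharpoonup Q\ne0$ for some scales $\lambda_n$. We claim that $\lambda_n^2/\tau(t_n)\to0$ and that $Q$ is stationary. If $\lambda_n^2\ge c\tau(t_n)$ along a subsequence, then $(g(t_n)-h)_{1/\lambda_n}\to0$ in $L^2$ by \eqref{tail}. This gives $\|\nabla Q\|\le\eps$ for every $\eps$, a contradiction. Thus $\lambda_n^2/\tau(t_n)\to0$. In particular $u^*_{1/\lambda_n}\rightharpoonup0$, and so $u(t_n)_{1/\lambda_n}\rightharpoonup Q$. For $\phi\in C_c^\infty(\R^d)$, \eqref{PS} and \eqref{hardy} give $\langle\partial_tu(t_n),\phi_{\lambda_n}\rangle\to0$. Therefore $\Delta Q+f(Q)=0$, as claimed.

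We now extract the profiles, passing to subsequences as needed. Suppose that $Q^1,\dots,Q^k$ have been found, with $|\log(\lambda_n^i/\lambda_n^j)|\to\infty$ for $i\ne j$, and that $g_n^k:=g(t_n)-\sum_{j\le k}Q^j_{\lambda_n^j}$ satisfies
\begin{equation}\label{ind}
(g_n^k)_{1/\lambda_n^j}\rightharpoonup0\ \ (j\le k),\quad J(g^k_n)\to0,\quad
\|\nabla g(t_n)\|^2=\sum_{j\le k}\|\nabla Q^j\|^2+\|\nabla g_n^k\|^2+o(1).
\end{equation}
For $k=0$ this is \eqref{J0}. If $g_n^k\not\to0$ in $\dot H^1$, then $\hat g_n^k\not\to0$ in $L^{p+1}(\cC)$, because $J(g_n^k)\to0$. Summing the Sobolev inequality over unit slabs gives
\[
\|\hat\phi\|_{L^{p+1}(\cC)}^{p+1}\le C\|\hat\phi\|_{H^1(\cC)}^2\sup_{i\in\mathbb Z}\|\hat\phi\|^{p-1}_{L^{p+1}(i<s<i+1)}.
\]
By local compactness, there are scales with $(g_n^k)_{1/\lambda_n^{k+1}}\rightharpoonup Q^{k+1}\ne0$. The first property in \eqref{ind} shows that they separate from all the earlier scales. Thus $Q^{k+1}$ is also the weak limit of $g(t_n)_{1/\lambda_n^{k+1}}$, and it is stationary by the claim. Since $J(Q^{k+1})=0$, the Brezis--Lieb lemma gives \eqref{ind} for $k+1$.

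By Lemma \ref{lem:stat} (i), the process stops after finitely many steps. Ordering the scales, we obtain \eqref{res}. The identity for $E_*$ follows from the same decouplings. If $T_m<\infty$ and $N=0$, then $u(t_n)\to u^*$ in $\dot H^1$, while the existence time $T_m-t_n$ of the datum $u(t_n)$ tends to $0$. This contradicts Proposition \ref{prop:lwp} (i). \qed

\begin{rem}\label{rem:unif}
Let $r_0(t):=\sqrt t$ if $T_m=\infty$, and let $r_0$ be a constant in $(0,\sqrt{T_m/2}\,]$ otherwise. By Lemma \ref{lem:int}, $v(t)$ is uniformly bounded and Lipschitz on $\{r\le r_0\}\subset\cC$ for $t$ near $T_m$. The same bounds pass to $\widehat{u^*}$ on this set and to $\hat Q^j$ on $\cC$. Since these functions lie in $L^2(\cC)$, we have $\hat Q^j\to0$ as $|s|\to\infty$ and $\widehat{u^*}\to0$ as $s\to-\infty$, uniformly in $\vartheta$. For the same reason, the remainder in \eqref{res}, written in cylindrical variables, tends to zero uniformly on $\{r\le r_0\}$.
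\end{rem}

\subsection{Proof of the high-dimensional part (iii)}\label{sub:high}
Let $d\ge7$ and $E_*>-\infty$. If $N=0$ for one sequence, then $u$ is dissipative by the small-data theory, and there is nothing to prove. So assume that $N\ge1$ for all sequences.

Define $\eps_0$ by $p\eps_0^{p-1}=1/16$. If $T_m<\infty$, choose $r_0$ so small that $|\widehat{u^*}|\le\eps_0/2$ for $r\le r_0$. Let
\[
\bar\lambda(t):=\sup\big\{r\le r_0\;;\;\max_\vartheta|v(t,\log r,\vartheta)|\ge\eps_0\big\}.
\]
A nonzero stationary solution satisfies $\sup|\hat Q|^{p-1}\ge a^2$, because $J(Q)=0$. Hence, by Remark \ref{rem:unif}, $\bar\lambda(t)$ is well defined near $T_m$, and
\begin{equation}\label{top}
\bar\lambda(t_n)\approx\lambda_n^N\qquad\text{whenever \eqref{res} holds.}
\end{equation}
For a stationary solution $Q$, let $\cI(Q):=\int_\cC r^2|\partial_s\hat Q|^2\in[0,\infty]$. It vanishes only for $Q=0$.

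\begin{lem}\label{lem:moment}
Let $t_n\le t_n'<T_m$, $t_n\to T_m$ and $\lambda_n\ge\sup_{[t_n,t_n']}\bar\lambda$. Suppose that $u(t_n)_{1/\lambda_n}\rightharpoonup Q$ and $u(t_n')_{1/\lambda_n}\rightharpoonup Q'$, where $Q$ and $Q'$ are stationary solutions, possibly zero. Then $\cI(Q)=\cI(Q')$.
\end{lem}

Let us complete the proof of (iii) with this lemma. If $\liminf_{t\to T_m}\bar\lambda=0$, we can choose $t_n$, $t_n'$ and $\lambda_n$ as in the lemma with $\bar\lambda(t_n)\ge\lambda_n/2$ and $\bar\lambda(t_n')/\lambda_n\to0$. By \eqref{res} and \eqref{top}, along a subsequence we get $Q\ne0$ and $Q'=0$, a contradiction. If $\limsup_{t\to T_m}\bar\lambda=\infty$, we can instead arrange that $\bar\lambda(t_n)/\lambda_n\to0$ and $\bar\lambda(t_n')\ge\lambda_n/2$, which is also impossible. Thus $\bar\lambda\approx1$ near $T_m$. Since $\lambda_n^N=o(\sqrt{\tau(t_n)})$, this forces $T_m=\infty$. Along a subsequence, $\lambda_n^N$ has a positive finite limit, which we absorb into $Q^N$. This proves (iii).

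\begin{proof}[Proof of Lemma \ref{lem:moment}]
Let $u_n(t):=u(t_n+\lambda_n^2t)_{1/\lambda_n}$ for $0\le t\le T_n:=(t_n'-t_n)/\lambda_n^2$, and let $v_n:=\hat u_n$. Then $\eps_n:=\int_0^{T_n}\|\partial_tu_n\|^2dt\to0$. By \eqref{incr}, $u_n(K_n)\rightharpoonup Q$ for every bounded sequence $K_n\in[0,T_n]$. If $T_n$ has a bounded subsequence, then $Q=Q'$. So assume that $T_n\to\infty$.

Let $b:=9/4$. In the region $1\le r\le\sqrt t$ we have $|v_n|^{p-1}\le1/16$. Since $a\ge5/2$, we also have $a^2-b^2-b/2\ge1/16$. Hence $r^{-b}$ and $(r/\sqrt t)^b$ are supersolutions there for the operator $r^2\partial_t-\Delta+a^2-|v_n|^{p-1}$. On the boundary of the region, $v_n$ is bounded. The maximum principle, applied to the real and imaginary parts, gives $|v_n|\le C(r^{-b}+(r/\sqrt t)^b)$. By Lemma \ref{lem:int}, for $t$ larger than a fixed constant,
\begin{equation}\label{decay}
|v_n|+|\nabla v_n|+|\nabla^2v_n|+r^2|\partial_tv_n|\le C(1+r)^{-b}\qquad\text{for }r\le2t^{1/4}.
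\end{equation}

Let $\chi:=\chi_0(r/t^{1/4})$, where $\chi_0$ is a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $z:=\partial_tu_n$, $X:=\|r\chi z\|^2$ and $\phi:=r^2\chi$. By Lemma \ref{lem:ut},
\[
\frac12\frac d{dt}\|\phi z\|^2\le-\|\nabla(\phi z)\|^2+\int_{\R^d}\big(|\nabla\phi|^2+\phi\,\partial_t\phi+pr^{-2}|v_n|^{p-1}\phi^2\big)|z|^2dx.
\]
Hardy's inequality gives $\|\nabla(\phi z)\|^2\ge a^2X$. By \eqref{decay}, the terms containing a derivative of $\chi$ are $O(t^{-b/2})$. Since $|\nabla r^2|^2=4r^2$ and $a^2-4-\frac1{16}\ge2$, we obtain
\begin{equation}\label{X}
\frac12\frac d{dt}\|\phi z\|^2+2X\le C\|z\|^2+Ct^{-b/2}.
\end{equation}

Next define
\[
\mathsf e(v):=\frac{|\nabla v|^2+a^2|v|^2}2-\frac{|v|^{p+1}}{p+1},\qquad H:=\int_{\mathbb S^{d-1}}\big(|\partial_sv_n|^2-\mathsf e(v_n)\big)d\vartheta.
\]
The function $H$ is integrable in $s$, and $\partial_sH=\int r^2\partial_sv_n\,\partial_tv_n\,d\vartheta$ by \eqref{cyl}. With $\omega:=r^2\chi^2$ and $\cI_n(t):=\int_\cC\omega\,\mathsf e(v_n)$, we therefore have
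\[
\cI_n'=-X+\int_\cC\big(\partial_t\omega\,\mathsf e(v_n)-\partial_s\omega\,\partial_sv_n\,\partial_tv_n\big)
=-X+\int_\cC\partial_t\omega\,\mathsf e(v_n)+\int_\R\partial_s(r^{-2}\partial_s\omega)H\,ds.
\]
Both $\partial_t\omega$ and $\partial_s(r^{-2}\partial_s\omega)$ are bounded and supported in $t^{1/4}\le r\le2t^{1/4}$. Hence $|\cI_n'|\le X+Ct^{-b/2}$.

Given a large $K$, choose $K_n\in[K,2K]$ with $K\|z(K_n)\|^2\le\eps_n$. Then $\|\phi z\|^2\le C\eps_n$ at time $K_n$. Integrating \eqref{X} and using $b>2$, we find
\[
|\cI_n(T_n)-\cI_n(K_n)|\le C\eps_n+CK^{1-b/2}.
\]
By \eqref{decay}, $v_n(K_n)\to\hat Q$ and $v_n(T_n)\to\hat Q'$ in $C^1_{\rm loc}(\cC)$, and the integrands are dominated by $Cr^2(1+r)^{-2b}\in L^1(\cC)$. Letting $n\to\infty$ and then $K\to\infty$, we get $\int_\cC r^2\mathsf e(\hat Q)=\int_\cC r^2\mathsf e(\hat Q')$. For a stationary solution, the function $H$ is constant and integrable, hence zero. So these two integrals equal $\cI(Q)$ and $\cI(Q')$.
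\end{proof}

\subsection{Proof of Corollary \ref{cor}}
We use Proposition \ref{prop:lwp} (iv) and Lemma \ref{lem:stat} (i). If $J(u_0)>0$, then $\frac{p-1}{2(p+1)}\|\nabla u(t)\|^2\le E(u(t))$. Hence $E_*\ge0$ and $\limsup_{t\to T_m}\|\nabla u(t)\|<\|\nabla W\|$. It follows that $N=0$ in Theorem \ref{thm:1} (ii), so $u$ is dissipative.

Let $J(u_0)<0$ and suppose that $T_m=\infty$. By Theorem \ref{thm:1}, $\sum_jE(Q^j)=E_*<l_{HS}$. Thus $N=0$ and $u(t)\to0$ in $\dot H^1$. This contradicts $J(u(t))<0$, since $J\ge0$ near $0$. \qed

\section{Proof of Theorem \ref{thm:2}}

\subsection{Modulation parameters and the key lemma}\label{sub:mod}
Assume that $u_0\ge0$, that $E_*>-\infty$, and that $u$ is not dissipative. Then $u>0$ for $t>0$. All statements below are for $t$ close to $T_m$, and constants may depend on $u$.

The profiles in \eqref{res} are nonnegative, so they are rescaled ground states by Lemma \ref{lem:stat} (ii). Their number $N\ge1$ is determined by $E_*=E(u^*)+Nl_{HS}$. Since every sequence has a subsequence satisfying \eqref{res}, there are functions $\lambda_j(t)=e^{\ell_j(t)}$ such that, with $\lambda_{N+1}:=\sqrt\tau$,
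\begin{equation}\label{cres}
\Big\|u(t)-u^*-\sum_{j=1}^NW_{\lambda_j(t)}\Big\|_{\dot H^1}+\sum_{j=1}^N\frac{\lambda_j(t)}{\lambda_{j+1}(t)}\to0\qquad\text{as }t\to T_m.
\end{equation}

Fix an odd function $\xi\in C_c^\infty(\R)$ with $\int\xi Z>0$. The function $l\mapsto\int_\cC v(t,\ell_j+l+y,\vartheta)\xi(y)$ converges in $C^1_{\rm loc}$ to $\int_\cC U(l+y)\xi(y)$, which has a simple zero at $l=0$. After changing $\ell_j$ by $o(1)$, we may therefore assume that
\begin{equation}\label{orth}
\int_\cC v(t,\ell_j(t)+y,\vartheta)\,\xi(y)\,dy\,d\vartheta=0,
\end{equation}
and $\ell_j$ is the only solution of this equation in a neighborhood of fixed size. By this uniqueness, the continuity of $u$ and the implicit function theorem, $\ell_j$ is $C^1$. Differentiation gives $\ell_j'\int v\xi'=\int\xi\,\partial_tv$. Hence, by \eqref{cyl},
\begin{equation}\label{speed}
|\ell_j'|\le CD/\lambda_j.
\end{equation}

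From now on, $\lambda:=\lambda_1$, $\ell:=\ell_1$ and $y:=s-\ell(t)$. Integrals are taken over $\cC$.

\begin{lem}\label{lem:key}
Let $S(t)$ be a $C^1$ function such that $L:=S-\ell\to\infty$ and $v\ge c>0$ on $\{S\le s\le S+1\}$. Then there are constants $\kappa>2a+2$ and $K_1>0$, a function
\begin{equation}\label{zeta}
\zeta\approx(e^{ay}v)^{1-\kappa/(2a)},
\end{equation}
and a cut-off $\varpi$ with $\mathbf 1_{\{K_1\le y\le L\}}\le\varpi\le\mathbf 1_{\{0\le y\le L+1\}}$, for which the following holds. There is a locally absolutely continuous function $\cF(t)$ such that
\begin{gather}
\cF\approx\lambda^{2-\kappa}\Big(1+\int\varpi\,e^{(2-2a)y}\zeta^2\Big),\label{Fsize}\\
\cF'\le-c\lambda^{-\kappa}G+CD^2\cF+C\big(1+e^{2S}|S'|\big)e^{-\kappa S},\label{Fder}
\end{gather}
where $G:=\int\varpi\,e^{-2ay}(\zeta-1)^2$.
\end{lem}

We prove the theorem first, and the lemma in Subsection \ref{sub:key}.

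\subsection{Proof of the trichotomy and of the threshold property}
If $E_*=-\infty$, then (c) holds by Theorem \ref{thm:1} (i). For the trichotomy it therefore suffices to prove (b) under the assumptions of Subsection \ref{sub:mod}.

\smallskip
\noindent{\bf Step 1: $T_m=\infty$}. Suppose that $T_m<\infty$, so that $\lambda\to0$. Since $u(t)\ge e^{t\Delta}u_0$, Lemma \ref{lem:key} applies with $S=0$. It gives $\cF'\le CD^2\cF+C$, and so $\cF$ is bounded. This contradicts $\cF\ge c\lambda^{2-\kappa}\to\infty$.

\smallskip
\noindent{\bf Step 2: $N=1$}. Suppose that $N\ge2$. Let $\lambda_2=\lambda_2(t)$ and $t':=t-\lambda_2^2\ge t/2$. By \eqref{incr}, $\|u(t)-u(t')\|=o(\lambda_2)$. Together with \eqref{cres}, this gives $u(t')_{1/\lambda_2}\rightharpoonup W$. By Lemma \ref{lem:comp},
\[
u(t)_{1/\lambda_2}\ge e^\Delta\big[u(t')_{1/\lambda_2}\big]\ge c\qquad\text{for }|x|\le3.
\]
With $S:=\ell_2$, this means that $v\ge ce^{a(y-L)}$ for $y\le L+1$. So Lemma \ref{lem:key} applies, and \eqref{zeta} gives
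\begin{equation}\label{zetaup}
\zeta\le Ce^{-(\kappa-2a)(y-L/2)}\qquad\text{for }y\le L+1.
\end{equation}
In particular, $\zeta\le1/2$ on a slab $L/2+K\le y\le L/2+K+1$ with $K$ fixed. Hence
\begin{equation}\label{Glow}
G\ge ce^{-aL}.
\end{equation}
By \eqref{speed}, the last term in \eqref{Fder} is at most $C\lambda_2^{-\kappa}+CD^2\lambda_2^{2-\kappa}$. Here $\lambda_2^{-\kappa}=\lambda^{-\kappa}e^{-\kappa L}=o(\lambda^{-\kappa}G)$ and $\lambda_2^{2-\kappa}\le C\cF$. Therefore
\begin{equation}\label{Fder2}
\cF'\le-c\lambda^{-\kappa}G+CD^2\cF.
\end{equation}

\smallskip
\noindent{\it Case $d\ge7$}. By \eqref{Fder2}, $\cF$ is bounded, so $\lambda_1\ge c$. By Subsection \ref{sub:high}, $\lambda_N\le C$. This contradicts $\lambda_1/\lambda_N\to0$.

\smallskip
\noindent{\it Case $d\le6$}. Now $0\le2-a\le\kappa-2a$. Where $\zeta\le2$, \eqref{zetaup} implies $\zeta\le Ce^{-(2-a)(y-L/2)}$. Where $\zeta\ge2$, we have $\zeta\le2(\zeta-1)$. Using \eqref{Glow}, we find
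\[
1+\int\varpi\,e^{(2-2a)y}\zeta^2\le1+Ce^{(2-a)L}\int_0^\infty e^{-2y}dy+Ce^{2L}G\le Ce^{2L}G.
\]
Thus $\cF\le C\lambda_2^2\lambda^{-\kappa}G$. By \eqref{Fder2} and \eqref{speed},
\[
\frac d{dt}\log\big(\lambda_2^{\kappa-2}\cF\big)\le\frac{CD}{\lambda_2}-\frac c{\lambda_2^2}+CD^2\le CD^2.
\]
So $\lambda_2^{\kappa-2}\cF$ is bounded. But it is at least $c(\lambda_2/\lambda_1)^{\kappa-2}\to\infty$, a contradiction.

\smallskip
\noindent{\bf Step 3: Convergence for $d\ge7$}. By Subsection \ref{sub:high}, $\lambda(t)\approx1$. Let $\lambda_-$ and $\lambda_+$ be limit points of $\lambda(t)$, attained along sequences $t_n\le t_n'$. Lemma \ref{lem:moment}, with $\lambda_n$ equal to a large constant, gives $\lambda_-^2\cI(W)=\lambda_+^2\cI(W)$. Since $0<\cI(W)<\infty$, the function $\lambda(t)$ converges. This completes the proof of (b).

\smallskip
\noindent{\bf Step 4: Rays}. Let $u^{[\mu]}$ be the solution with datum $\mu\varphi$. By Proposition \ref{prop:lwp} (i), the set of $\mu>0$ for which (a) holds is open and contains all small $\mu$. By the trichotomy, (c) holds if and only if the energy is negative at some time. So the set of $\mu$ for which (c) holds is open and contains all large $\mu$. Since $(0,\infty)$ is connected, (b) holds for some $\mu^*$.

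Suppose that $\mu_1<\mu_2$ and that $u^{[\mu_2]}$ is global. By Lemma \ref{lem:comp}, $u^{[\mu_1]}$ is global and
\[
\limsup_{t\to\infty}\|u^{[\mu_1]}(t)\|_{L^{q_c}}\le\frac{\mu_1}{\mu_2}\|W\|_{L^{q_c}}.
\]
This excludes (b), so $u^{[\mu_1]}$ is dissipative. Taking $\mu_2=\mu^*$, we obtain (a) for $\mu<\mu^*$. Taking $\mu_1=\mu^*$, we see that no solution with $\mu>\mu^*$ is global, and so (c) holds for these $\mu$. \qed

\subsection{Proof of Lemma \ref{lem:key}}\label{sub:key}
We regard $v$ as a function of $(y,\vartheta)$ and put
\[
w:=v-U(y),\qquad R:=\Delta v-a^2v+v^p=e^{2s}\partial_tv.
\]
For every $K$, Remark \ref{rem:unif} and \eqref{cyl} give
\begin{equation}\label{wsmall}
\lim_{t\to T_m}\|w\|_{L^\infty(y<K)}=0,\qquad\|R\|_{L^2(y<K)}\le e^K\lambda D.
\end{equation}
We need the following coercivity estimate.

\begin{lem}\label{lem:coer}
For all $K_1,\eps>0$ there are $K>K_1$ and $C$ such that, for $t$ close to $T_m$,
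\[
\|w\|_{H^1(y<K_1)}^2\le\eps\|w\|_{L^2(y<K)}^2+C\lambda^2D^2.
\]
\end{lem}

\begin{proof}
Otherwise the inequality fails with $K=C=n$ at times $t_n\to T_m$. Let $g_n:=w(t_n)/\|w(t_n)\|_{H^1(y<K_1)}$. Then $\|g_n\|^2_{L^2(y<n)}\le1/\eps$ and
\[
-\Delta g_n+a^2g_n=c_ng_n+h_n.
\]
By \eqref{wsmall}, on each set $\{y<K\}$ we have $c_n\to pU^{p-1}$ uniformly and $h_n\to0$ in $L^2$. By interior elliptic estimates, a subsequence of $g_n$ converges in $L^2_{\rm loc}$ to a solution $g\in L^2(\cC)$ of $-\Delta g+a^2g=pU^{p-1}g$. Then $g\in H^1(\cC)$. Also $\int g\xi=0$, by \eqref{orth} and because $\int U\xi=0$. Lemma \ref{lem:stat} (iii) gives $g=0$.

Let $\psi(y)$ be a cut-off equal to $1$ for $y\le K_1$ and to $0$ for $y\ge K_1+1$. Since $U\to0$ as $y\to-\infty$,
\[
\int\big(|\nabla(\psi g_n)|^2+a^2\psi^2g_n^2\big)=\int\big(c_n\psi^2+(\psi')^2\big)g_n^2+\int\psi^2g_nh_n\to0.
\]
This contradicts $\|g_n\|_{H^1(y<K_1)}=1$.
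\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
{\bf Step 1: A pointwise scale}. Choose $K_0>0$ so that $z_0:=U(K_0)$ satisfies $(2z_0)^{p-1}\le a^2/2$. Take a smooth function $\tilde f$ on $(0,\infty)$ with $0\le\tilde f(z)\le z^p$, equal to $z^p$ for $z\le z_0$ and to $0$ for $z\ge2z_0$. Define
\[
\Pi(z):=\Big(a^2z^2-2\int_0^z\tilde f\Big)^{1/2}.
\]
Then $az/\sqrt2\le\Pi\le az$, $\Pi'\le2a$ and $\Pi\Pi'\ge a^2z-z^p$.

Let $V$ solve $V'=-\Pi(V)$ with $V(K_0)=z_0$. It is a decreasing diffeomorphism of $\R$ onto $(0,\infty)$, and $V=U$ on $[K_0,\infty)$. Since $\int_0^\infty|\frac1{\Pi(z)}-\frac1{az}|\,dz<\infty$, we have $V\approx-V'\approx e^{-ay}$ on $\R$. We define $\sigma=\sigma(t,y,\vartheta)$ and $\zeta$ by
\[
v=V(y-\sigma),\qquad\zeta:=e^{-(\kappa/2-a)\sigma},
\]
where $\kappa>2a+2$ is fixed in Step 2. Then \eqref{zeta} holds. Writing $\Pi=\Pi(v)$, we also have
\begin{equation}\label{equiv}
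\Pi^2e^{-\kappa\sigma}\approx e^{-2ay}\zeta^2\approx e^{-\kappa y}v^{2-\kappa/a}.
\end{equation}

Let $\mathbf e$ be the unit vector in the direction of $y$. From $\Pi\nabla\sigma=\nabla v+\Pi\mathbf e$ we compute
\[
\operatorname{div}(\Pi\nabla\sigma)=\Delta v-\Pi\Pi'+\Pi\Pi'\partial_y\sigma,\qquad
\nabla(\Pi e^{-\kappa\sigma})=\Pi e^{-\kappa\sigma}\big((\Pi'-\kappa)\nabla\sigma-\Pi'\mathbf e\big).
\]
In the divergence of the product $\Pi e^{-\kappa\sigma}\cdot\Pi\nabla\sigma$, the terms with $\partial_y\sigma$ cancel. Since $R\ge\Delta v-\Pi\Pi'$ and $\kappa-\Pi'\ge2$, we obtain
\begin{equation}\label{calib}
\Pi e^{-\kappa\sigma}R\ge\operatorname{div}\big(\Pi^2e^{-\kappa\sigma}\nabla\sigma\big)+2\Pi^2e^{-\kappa\sigma}|\nabla\sigma|^2.
\end{equation}

\smallskip
\noindent{\bf Step 2: The functional}. Let $K_1:=K_0+2$. Let $\chi(y)$ be smooth and nondecreasing, with $\chi=0$ for $y\le K_0+1$ and $\chi=1$ for $y\ge K_1$. Let $\eta:=\eta_0(s-S)^2$, where $\eta_0$ is smooth and nonincreasing, with $\eta_0=1$ on $(-\infty,0]$ and $\eta_0=0$ on $[1,\infty)$. Set $\varpi:=\chi\eta$ and
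\[
\Phi(y,\sigma):=\int_\sigma^\infty V'(y-\sigma')^2e^{-\kappa\sigma'}d\sigma',\qquad
c_*:=\frac1{\kappa-2}\int e^{2y}\big((1-\chi)Z^2-\chi'\Phi(y,0)\big).
\]
Since $\Phi(y,0)\le Ce^{-2ay}/(\kappa-2a)$ with $C$ independent of $\kappa$, we can fix $\kappa$ so large that $c_*>0$. Define
\[
\cF:=\lambda^{2-\kappa}\Big(c_*-\int e^{2y}(1-\chi)Zw+\int e^{2y}\varpi\,\Phi(y,\sigma)\Big).
\]
We have $\Phi(y,\sigma)\approx e^{-2ay}\zeta^2$, and the first integral tends to $0$ by \eqref{wsmall}. This proves \eqref{Fsize}.

To differentiate $\cF$, we return to the variable $s$. The function
\[
\lambda^{-\kappa}\Phi(y,\sigma)=e^{-\kappa s}\int_{-\infty}^{V^{-1}(v)}V'(z)^2e^{\kappa z}dz=:P(s,v)
\]
does not depend on $\ell$, and $\partial_vP=-\lambda^{-\kappa}\Pi e^{-\kappa\sigma}$. In terms of $P$,
\[
\cF=c_*\lambda^{2-\kappa}-\lambda^{-\kappa}\int e^{2s}\big((1-\chi)Z\big)(s-\ell)\,\big(v-U(s-\ell)\big)+\int e^{2s}\chi(s-\ell)\,\eta\,P(s,v).
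\]
Put $\delta:=\|w\|_{H^1(y<K_1)}$. On the support of $\chi'$ we have $\eta=1$ and $|\sigma|\le C|w|$. Hence the partial derivative of $\cF$ with respect to $\ell$ equals
\[
\lambda^{2-\kappa}\Big((2-\kappa)c_*+\int e^{2y}(1-\chi)Z^2-\int e^{2y}\chi'\Phi(y,0)+O(\delta)\Big)=O(\lambda^{2-\kappa}\delta),
\]
by the choice of $c_*$. The partial derivative with respect to $S$ is $O(e^{(2-\kappa)S})$, by \eqref{equiv} and the lower bound on $v$. Using \eqref{speed} and $e^{2s}\partial_tv=R$, we arrive at
\begin{equation}\label{F1}
\cF'\le\lambda^{-\kappa}\Big(-\int\Psi R+C\delta^2+C\lambda^2D^2\Big)+C|S'|e^{(2-\kappa)S},
\end{equation}
where $\Psi:=(1-\chi)Z+\varpi\,\Pi e^{-\kappa\sigma}$.

\smallskip
\noindent{\bf Step 3: A lower bound for $\int\Psi R$}. The function $Z$ solves the linearized equation, so
\[
ZR=\operatorname{div}(Z\nabla w-w\nabla Z)+Z\big(v^p-U^p-pU^{p-1}w\big).
\]
The last term is $O(w^2)$ on $\{y<K_1\}$. Indeed, since $|Z|\le aU$, it is $O(U^{p-1}w^2)$ where $|w|\le U/2$ and $O(|w|^{p+1})$ elsewhere. We multiply this identity by $1-\chi$, multiply \eqref{calib} by $\varpi$, and integrate by parts. In view of \eqref{equiv}, this gives
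\begin{multline*}
\int\Psi R\ge c\int\varpi\,e^{-2ay}|\nabla\zeta|^2-C\delta^2\\
+\int\chi'\big(Z\partial_yw-Z'w-\Pi^2e^{-\kappa\sigma}\partial_y\sigma\big)-\int\partial_y\eta\,\Pi^2e^{-\kappa\sigma}\partial_y\sigma.
\end{multline*}
On the support of $\chi'$ we have $\sigma=y-U^{-1}(U+w)$, where $U^{-1}$ is the inverse of $U|_{(0,\infty)}$. Hence, on this set,
\[
\Pi^2e^{-\kappa\sigma}\partial_y\sigma=Z^2\partial_y(w/Z)+O(w^2+|w||\nabla w|).
\]
The linear terms cancel, so the integral containing $\chi'$ is $O(\delta^2)$. The last integrand is at most $C\sqrt\eta\,e^{-2ay}\zeta|\nabla\zeta|$. It is supported in $\{L\le y\le L+1\}$, where $e^{-2ay}\zeta^2\le Ce^{-\kappa L}$ by \eqref{equiv}. By Young's inequality,
\[
\int\Psi R\ge c\int\varpi\,e^{-2ay}|\nabla\zeta|^2-C\delta^2-Ce^{-\kappa L}.
\]
Next we integrate $\partial_y(\varpi e^{-2ay}(\zeta-1)^2)$ and use $\partial_y\eta\le0$. This gives the Hardy-type inequality
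\[
2aG\le C\delta^2+2\int\varpi\,e^{-2ay}|\zeta-1||\nabla\zeta|,
\]
and so $G\le C\delta^2+C\int\varpi e^{-2ay}|\nabla\zeta|^2$. Therefore
\begin{equation}\label{F2}
\int\Psi R\ge cG-C\delta^2-Ce^{-\kappa L}.
\end{equation}

\smallskip
\noindent{\bf Step 4: Conclusion}. For any fixed $K$ and for $t$ close to $T_m$, we have $\varpi=1$ and $|\sigma|\le1$ on $\{K_1\le y\le K\}$. On this set
\[
|w|=|V(y-\sigma)-V(y)|\le Ce^{-ay}|\zeta-1|,
\]
with $C$ independent of $K$. Thus $\|w\|_{L^2(y<K)}^2\le\delta^2+C_2G$, with $C_2$ independent of $K$. For $\eps\le1/2$, Lemma \ref{lem:coer} now gives
\[
\delta^2\le2\eps C_2G+C_\eps\lambda^2D^2.
\]
We insert this bound and \eqref{F2} into \eqref{F1}, and choose $\eps$ small. Since $\lambda^{2-\kappa}\le C\cF$ and $\lambda^{-\kappa}e^{-\kappa L}=e^{-\kappa S}$, we obtain \eqref{Fder}.
\end{proof}

\appendix
\section{Regularity and comparison principle}\label{app}

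Let $g$ range over a compact subset of $\dot H^1$. For every $\eps>0$ there is $C$ such that
\begin{equation}\label{inf}
\int|x|^{-\gamma}|g|^{p-1}|z|^2dx\le\eps\|\nabla z\|^2+C\|z\|^2,\qquad z\in H^1.
\end{equation}
Indeed, $\int_{|g|>K}|x|^{-\gamma}|g|^{p+1}dx$ is uniformly small for large $K$. On $\{|g|>K\}$ we use the H\"older and Hardy-Sobolev inequalities. On $\{|g|\le K\}$ we use $|x|^{-\gamma}\le\eps'|x|^{-2}+C_{\eps'}$ and Hardy's inequality.

\begin{proof}[Proof of Lemma \ref{lem:ut}]
The difference quotients $z^h(t):=(u(t+h)-u(t))/h$ are continuous with values in $H^1$. On compact subintervals of $[0,T_m)$ they are bounded in $L^2_tL^2_x$, by \eqref{incr}. By \eqref{inf}, they satisfy
\[
\frac d{dt}\|z^h\|^2+\|\nabla z^h\|^2\le C\|z^h\|^2
\]
there, uniformly for small $h$. Multiplying by a cut-off in time, we see that $z^h$ is bounded in $L^2_{\rm loc}((0,T_m);H^1)$. Hence $z$ belongs to this space. The chain rule gives $|\partial_tf(u)|\le p|x|^{-\gamma}|u|^{p-1}|z|$. By \eqref{inf}, $\partial_tz=\Delta z+\partial_tf(u)$ then lies in $L^2_{\rm loc}((0,T_m);H^{-1})$.
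\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
The solution is real by uniqueness. Its negative part $z$ satisfies $z\le|u-u_0|$, so $z(t)\in H^1$ and $z(0)=0$. Testing the equation with $z$ and using \eqref{inf}, we get $\frac d{dt}\|z\|^2\le C\|z\|^2$. Hence $z=0$, and Duhamel's formula gives the lower bound.

Since $f(\theta u)\le\theta f(u)$, the same argument applies to $z=(\tilde u-\theta u)_+$. It gives $0\le\tilde u\le\theta u$ as long as both solutions exist. By Proposition \ref{prop:lwp} (ii), $\tilde u$ exists on $[0,T_m)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:int}]
By scaling we may take $r=1$. On $(t-1,t)\times\{1/4<|x|<4\}$, the real and imaginary parts of $u$ solve the linear heat equation with the potential $|x|^{-\gamma}|u|^{p-1}$. This potential is bounded in $L^\infty_tL_x^{d/(2-\gamma)}$, and $d/(2-\gamma)>d/2$. The interior $L^\infty$ and H\"older estimates \cite[Chapter III, \S\S8, 10]{LSU} therefore bound a H\"older norm of $u$ on smaller cylinders in terms of $A$. The potential is then bounded in a H\"older norm as well. The interior Schauder estimates \cite[Chapter IV, \S10]{LSU} complete the proof.
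\end{proof}

\end{document}
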